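\documentclass[showkeys,amsmath,amssymb,prl]{revtex4}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\hat{\mathcal N}}
\newcommand{\cA}{\hat{\mathcal A}}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Higher-order quantum bright solitons shed only a finite number of atoms in the mean-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
According to the Gross-Pitaevskii equation, quadrupling the attraction in a bright soliton creates a two-soliton breather and no radiation. It has been conjectured that the many-body system instead emits a thermal cloud holding a fixed fraction of its $N$ atoms. We determine the emitted cloud exactly in the limit $N\to\infty$ of the Lieb-Liniger model, for every quench by a square factor $M^2$. Besides $M$ solitons only finitely many atoms emerge, all of them unbound, and their momenta are distributed as in an explicit squeezed Gaussian state. For the fourfold quench their mean number tends to $11/35$, and the probability of obtaining two solitons and nothing else tends to $0.777$.
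\end{abstract}

\keywords{Bright soliton, Breather, Interaction quench, Lieb-Liniger model, Full counting statistics}

\maketitle

A mean-field theory is tested most sharply where it predicts that nothing happens. Bright solitons in attractive Bose-Einstein condensates~\cite{Khaykovich,Strecker} offer such a test. Suppose that the interaction strength of a ground-state soliton is suddenly multiplied by $\eta=M^2$, with $M$ an integer. The Gross-Pitaevskii equation (GPE) then predicts a higher-order soliton, or breather, made of $M$ solitons and accompanied by no radiation at all~\cite{SY}. Interaction quenches are now used to create such breathers~\cite{DiCarli,Luo}. At these special values of $\eta$, any atom that leaves does so through a many-body effect. In this Letter we count these atoms and find their momenta.

Weiss and Carr~\cite{WeissCarr} combined lattice simulations of up to 16 atoms with the eigenstate thermalization hypothesis. They conjectured that the quench leaves one soliton and a free gas containing a fraction $1-[(2\eta-1)/\eta^2]^{1/3}$ of the atoms, which is $24\%$ for $\eta=4$. Yurovsky \textit{et al.}~\cite{Yurovsky} evaluated Bethe-ansatz overlaps in the Lieb-Liniger model (LLM) for $N\le23$. They found that the breather tends to dissociate into two solitons with mass ratio near $3:1$, and that the two-soliton channels together carry more than $80\%$ of the probability for $8\le N\le23$. Relaxation and fragmentation have been simulated with truncated Wigner methods~\cite{Opanchuk,Ng}, and density measurements have been analyzed for small $N$~\cite{Staron}. The fluctuations of the soliton parameters at large $N$ were obtained in Bogoliubov theory by Marchukov \textit{et al.}~\cite{Marchukov}, and in closed form for $M=2,3$ by Ruhl, Dunjko and Olshanii~\cite{Ruhl}. Castin~\cite{Castin} calculated the classical radiation caused by opening a trap.

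To our knowledge, it has remained open what the quench produces \textit{besides} the solitons at large $N$, and whether the probability of the two-soliton channels has a nonzero limit. The difficulty is that the soliton masses fluctuate by about $\sqrt N$ atoms, while these questions require counting to the last atom. We answer both for every $M$, starting from the exact many-body ground state and without assuming Bogoliubov theory.

We first recall the mean-field description. We set $\hbar$ and the atomic mass to one and choose the unit of length so that the initial soliton is proportional to $\sech x$. The attractive coupling $c=-g_{\rm 1D}$ then jumps from $2/N$ to $2M^2/N$, and from now on $c$ denotes the final value. Multiplied by $\sqrt c$, the GPE field just after the quench is $q=M\sech x$. Its solitons and radiation follow from the Zakharov-Shabat problem~\cite{ZS,FT}
\begin{equation}
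f_1'=\tfrac w2f_1+qf_2,\qquad f_2'=-\tfrac w2f_2-\bar qf_1,\qquad e^{-wx/2}(f_1,f_2)\to(1,0)\quad(x\to-\infty).
\label{eq:ZS}
\end{equation}
As $x\to+\infty$, $e^{-wx/2}f_1$ tends to the scattering coefficient $a(w;q)$ for $\re w\ge0$, and $e^{wx/2}f_2$ tends to $b(k)$ for $w=ik$. Iterating Eq.~(\ref{eq:ZS}) gives
\begin{equation}
a(w;q)=\sum_{m\ge0}\frac{(-1)^m}{m!}\langle q^{\otimes m},G_m(w)\,q^{\otimes m}\rangle,\qquad \|G_m(w)\|\le(\re w)^{-m}.
\label{eq:series}
\end{equation}
The kernel of $G_m$ is $\prod_{i}e^{-w(y_i-x_i)}$ if $x_i<y_i$ and the $m$ intervals $(x_i,y_i)$ are disjoint, and zero otherwise. For $q=A\sech x$ one has $|b(k)|=|\sin\pi A|/\cosh(\pi k/2)$, and for $A=M$~\cite{SY}
\begin{equation*}
a(w)\equiv a(w;M\sech)=\prod_{j=1}^M\frac{w-(2j-1)}{w+(2j-1)}.
\end{equation*}
After a small Schwartz perturbation of $M\sech x$ there are still exactly $M$ zeros $w_j$, and the trace formulas read~\cite{FT}
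\begin{equation}
\ln\Big[a(w;q)\prod_{j=1}^M\frac{w+\bar w_j}{w-w_j}\Big]=\int\frac{dk}{2\pi}\frac{\ln(1-|b|^2)}{w-ik},\qquad
2\sum_{j=1}^M\re w_j-\|q\|^2=\int\frac{dk}{2\pi}\ln(1-|b|^2).
\label{eq:trace}
\end{equation}

On the many-body level we use the LLM on the line~\cite{LL,McGuire}, prepared in the internal ground state of the initial coupling:
\begin{equation}
\hat H=-\frac12\sum_j\partial_{x_j}^2-c\sum_{i<j}\delta(x_i-x_j),\qquad
\Psi_N\propto\exp\Big(-\frac1N\sum_{i<j}|x_i-x_j|-\frac N2x_{\rm cm}^2\Big).
\label{eq:model}
\end{equation}
The generalized eigenfunctions of $\hat H$ consist of strings, that is, bound clusters of $n_1\ge n_2\ge\dots$ atoms with momenta $p_1,p_2,\dots$ per atom. The expansion in these eigenfunctions is unitary~\cite{HO,PS,BCPS}. The strings are conserved, and they are the fragments that separate at long times. We define the cloud as everything except the $M$ longest strings,
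\begin{equation*}
\mu_N=\sum_{r>M}n_r\delta_{p_r},\qquad R_N=\sum_{r>M}n_r,
\end{equation*}
and write $\mu_N(f)=\int f\,d\mu_N$. The Gaussian center-of-mass factor in Eq.~(\ref{eq:model}) is only a convenience: by Galilean invariance it does not affect the string lengths or the relative momenta.

Our result is expressed through Legendre polynomials $P_l(s)$ of $s=\tanh x$. Let $L_l=l(l+1)$ and
\begin{equation*}
\nu_l=1-\frac2{L_l}\quad(l\ge1),\qquad \omega_l=\prod_{j=0}^{M-1}\frac{L_l-L_{2j+1}}{L_l-L_{2j}}\quad(l\ge2M).
\end{equation*}
For $l\ge2M$ let $\chi_l(x)$ be the normalized positive multiple of $\sech^{2M+1}x\;d^{2M}P_l/ds^{2M}$. These associated Legendre functions form an orthonormal basis of $L^2(\mathbb R)$. Define further $\theta_{-1}=0$, $\theta_0=\sech x$ and
\begin{equation}
(2l+1)\,\theta_l'=(l^2-\epsilon_l)\,\theta_{l-1}-[(l+1)^2-\epsilon_l]\,\theta_{l+1},\qquad0\le l<2M,
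\label{eq:theta}
\end{equation}
with $\epsilon_l=4M^2$ for even $l$ and $\epsilon_l=0$ for odd $l$. Since $\omega_l/\nu_l=1+O(l^{-2})$, the operators
\begin{align}
K_X&=\frac12\sum_{l\ge2M}\Big(\frac{\omega_l}{\nu_l}-1\Big)|\chi_l\rangle\langle\chi_l|+\sum_{l=2,4,\dots,2M-2}\frac{2l+1}{4\nu_l}|\theta_l\rangle\langle\theta_l|,\nonumber\\
K_Y&=\frac12\sum_{l\ge2M}\Big(\frac{\nu_l}{\omega_l}-1\Big)|\chi_l\rangle\langle\chi_l|+\sum_{l=3,5,\dots,2M-1}\frac{(2l+1)\nu_l}{4}|\theta_l\rangle\langle\theta_l|
\label{eq:K}
\end{align}
are trace class. For $M=1$, where there is no quench, both vanish.

\textit{For fixed $M$ and $N\to\infty$, we prove the following.}

(i) \textit{The $M$ longest strings carry the mean-field fractions $(2j-1)/M^2$, $j=1,\dots,M$, of the atoms, in probability. With probability tending to one, every other string is a single atom.}

(ii) \textit{The cloud $\mu_N$ converges in distribution to the outcome of measuring all momenta in a centered Gaussian state of a Bose field $\hat d(x)$. The quadratures $(\hat d+\hat d^\dagger)/\sqrt2$ and $(\hat d-\hat d^\dagger)/(i\sqrt2)$ have covariances $\frac12+K_X$ and $\frac12+K_Y$, and no symmetrized cross-correlation.}

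(iii) \textit{The number of emitted atoms obeys, for $0\le t\le1$,}
\begin{equation}
\langle(1-t)^{R_N}\rangle\to\big[\det(1+tK_X)\det(1+tK_Y)\big]^{-1/2},\qquad\langle R_N\rangle\to\tfrac12\Tr(K_X+K_Y).
\label{eq:main}
\end{equation}

The proof has five steps. We linearize the classical radiation, identify the limit of the initial state, expand an exactly conserved operator, extract the cloud from this operator, and finally remove an operator-ordering constant. Throughout, $C$ denotes constants independent of $N$, and $\tilde g(k)=(2\pi)^{-1/2}\int e^{-ikx}g(x)\,dx$.

\medskip
First, we find the radiation caused by a small change of $q=M\sech x$. Let $(f_1,f_2)$ solve Eq.~(\ref{eq:ZS}) for this $q$ and $w=-ik$. Then $|f_1|^2+|f_2|^2=1$, and $f_2=O(e^{-|x|})$ because $b=0$. The usual Wronskian identity~\cite{Kaup} gives, to first order,
\begin{equation*}
|b(k)|=\Big|\int(S\re\delta q+iD\im\delta q)\,dx\Big|,\qquad S=f_1^2+f_2^2,\quad D=f_1^2-f_2^2.
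\end{equation*}
With $T=2f_1f_2$, Eq.~(\ref{eq:ZS}) implies $S'=-ikD$, $D'=-ikS+2qT$ and $T'=-2qD$. Put $\pi_l=\sech x\,P_l(s)$, so that $\varphi_l=\sqrt{l+1/2}\,\pi_l$, $l\ge0$, is an orthonormal basis. Let $\alpha_l$ and $\beta_l$ be the integrals of $S\pi_l$ and $D\pi_l$ divided by $\sqrt{2\pi}$. The Legendre recurrences give $(2l+1)\pi_l'=l^2\pi_{l-1}-(l+1)^2\pi_{l+1}$ and $(2l+1)\sech^2x\,P_l=\partial_x(P_{l+1}-P_{l-1})$, with $P_{-1}=0$. Integrating by parts, we obtain
\begin{align}
(2l+1)\,ik\beta_l&=l^2\alpha_{l-1}-(l+1)^2\alpha_{l+1},\nonumber\\
(2l+1)\,ik\alpha_l&=(l^2-4M^2)\beta_{l-1}-[(l+1)^2-4M^2]\beta_{l+1}.
\label{eq:rec}
\end{align}
These equations split into two chains, $\alpha_0,\beta_1,\alpha_2,\dots$ and $\beta_0,\alpha_1,\beta_2,\dots$.

The first chain starts from $\alpha_0=e^{i\vartheta(k)}\tilde\theta_0$ with real $\vartheta$, as follows by differentiating $|\sin\pi A|/\cosh(\pi k/2)$ at $A=M$. By Eq.~(\ref{eq:theta}), its members with $l\le2M$ are $e^{i\vartheta}\tilde\theta_l$. To find $\theta_{2M}$, note that $\theta_l$ is a multiple of $\tau_l(\partial_x)\sech x$, where the monic polynomials $\tau_l$ obey
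\begin{equation*}
\tau_{l+1}(z)=z\tau_l(z)-\frac{l^2(4M^2-l^2)}{4l^2-1}\tau_{l-1}(z).
\end{equation*}
These are the discrete Chebyshev polynomials on the points $\pm1,\pm3,\dots,\pm(2M-1)$~\cite{Szego}, so $\tau_{2M}(z)=\prod_{j=1}^M[z^2-(2j-1)^2]$. The coefficients of $\theta_{l+1}$ in Eq.~(\ref{eq:theta}), each divided by $2l+1$, multiply to $(-1)^M[(2M)!!]^2$. Using $(\partial_x^2-n^2)\sech^nx=-n(n+1)\sech^{n+2}x$ we get
\begin{equation*}
\theta_{2M}=\frac{(2M-1)!!}{(2M)!!}\sech^{2M+1}x=\Big(\frac{\omega_{2M}}{2M+1/2}\Big)^{1/2}\chi_{2M}.
\end{equation*}
The last equality uses $\int\sech^{4M+2}x\,dx=2(4M)!!/(4M+1)!!$.

In the second chain, the equations for $\beta_0,\alpha_1,\dots,\alpha_{2M-1}$ close, because the coefficient of $\beta_{2M}$ vanishes. They form a finite eigenvalue problem with eigenvalue $ik$. These $2M$ members are therefore zero, except possibly at finitely many $k$, which we discard.

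For $l>2M$ the product $\omega_l\omega_{l-1}$ telescopes to $1-4M^2/l^2$. The substitutions $\sqrt{l+1/2}\,\alpha_l=\omega_l^{1/2}z_l$ and $\sqrt{l+1/2}\,\beta_l=\omega_l^{-1/2}z_l$ thus reduce both chains, for $l\ge2M$, to
\begin{equation*}
ikz_l=J_lz_{l-1}-J_{l+1}z_{l+1},\qquad J_l=l\sqrt{(l^2-4M^2)/(4l^2-1)},\qquad J_{2M}=0.
\end{equation*}
The associated Legendre functions satisfy $\chi_l'=J_l\chi_{l-1}-J_{l+1}\chi_{l+1}$, and $\tilde\chi_{2M}(k)>0$. Hence $z_l=e^{i\vartheta}\tilde\chi_l(k)$ on the first chain and $z_l=v(k)\tilde\chi_l(k)$ on the second, for some $v(k)$.

We claim that $v=e^{i\vartheta}$. Since $S-D=2f_2^2\in L^2$, the sequence $\sqrt{l+1/2}\,(\alpha_l-\beta_l)$ is square summable. Moreover $\omega_l=1+O(l^{-2})$, and $\tilde\chi_l=O(\sqrt l)$ because $\alpha_l$ and $\beta_l$ are bounded. So $(v-e^{i\vartheta})\tilde\chi_l(k)$ is square summable. But $\tilde\chi_l(k)$ is not: otherwise $e^{-ikx}$ would have the same integrals against all $\chi_l$ as an $L^2$ function, and would equal that function by the Weierstrass theorem. This proves the claim.

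In summary, for $\delta q=\sqrt2M\sum_lu_l\varphi_l$ we have $|b(k)|^2/2\pi=2M^2|\tilde d(k)|^2$ to leading order, where
\begin{equation}
d=\sum_{l\ge2M}\chi_l\big(\omega_l^{1/2}\re u_l+i\omega_l^{-1/2}\im u_l\big)
+\sum_{\substack{l<2M\\ l\ \rm even}}\sqrt{l+\tfrac12}\,\theta_l\re u_l
+i\sum_{\substack{l<2M\\ l\ \rm odd}}\sqrt{l+\tfrac12}\,\theta_l\im u_l.
\label{eq:d}
\end{equation}

\medskip
Second, we describe the initial state. Following Ref.~\cite{LNSS}, we omit the atoms in $\varphi_0$ and regard an $N$-atom state as a vector in the Fock space of the modes $l\ge1$. We write $\hat u_l=(X_l+iY_l)/\sqrt2$ for their annihilation operators, $\hat u=\sum_{l\ge1}\varphi_l\hat u_l$, and $\cN=\sum_{l\ge1}\hat u_l^\dagger\hat u_l$. Let $e_l=\varphi_l/\varphi_0$, so that $x=\sum_l\xi_le_l(x)$ with $\xi_l=\sqrt{2l+1}/L_l$ for odd $l$ and $\xi_l=0$ for even $l$. We show that
\begin{equation}
\Psi_N\to\Omega\propto\exp\Big[-\frac12\sum_l\nu_lX_l^2-\Big(\sum_l\xi_lX_l\Big)^2\Big]\ \ \text{in norm},\qquad\langle\cN^2\rangle_{\Psi_N}\le C.
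\label{eq:Omega}
\end{equation}
The Green function of the Legendre equation, familiar from the Anderson-Darling statistic~\cite{AD}, is
\begin{equation*}
\sum_{l\ge1}e_l(x)e_l(y)/L_l=\ln(4\cosh x\cosh y)-1-|x-y|.
\end{equation*}
The exponential in Eq.~(\ref{eq:model}) therefore equals $(e/2)^{N/2}\varphi_0^{\otimes N}e^{W_N}$, with
\begin{equation*}
W_N=\frac12\sum_{l\ge1}\frac{Z_l^2}{L_l}-\frac12\Big(\sum_l\xi_lZ_l\Big)^2,\qquad Z_l=\frac1{\sqrt N}\sum_je_l(x_j).
\end{equation*}
Let $\mathbb E$ average over independent $x_j$ with density $\varphi_0^2$. The $Z_l$ are orthonormal and converge in distribution to independent standard Gaussians, which we identify with $\sqrt2X_l$ in the Fock vacuum. As $\sum_l1/L_l$ and $\sum_l\xi_l^2$ are finite, $W_N$ converges to the same function $W$ of these Gaussians, and $e^W$ times the vacuum is proportional to $\Omega$.

Integrating over $x_{\rm cm}$ and the gaps between neighboring atoms gives
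\begin{equation*}
\mathbb E\,e^{2W_N}=\Big(\frac2e\Big)^N\frac{N!\,(N/2)^{N-1}}{[(N-1)!]^2}\sqrt{\frac\pi N}\;\to\;\sqrt2.
\end{equation*}
This limit is $\mathbb E\,e^{2W}=\sqrt{2/3}\,\prod_{l\ge2}\nu_l^{-1/2}$, where we integrated over $Z_1$ first. A Fock basis vector $\hat u^\dagger_{l_1}\cdots\hat u^\dagger_{l_m}|0\rangle$ corresponds to $\varphi_0^{\otimes N}$ times a degenerate $U$-statistic. This statistic has $N$-independent norm and converges, jointly with $W_N$, to the Wick product of $Z_{l_1},\dots,Z_{l_m}$~\cite{DM}. Convergence of the second moments makes the squares of both $e^{W_N}$ and the statistic uniformly integrable, so their overlap converges. We thus have weak convergence together with convergence of the norms, which is the first claim in Eq.~(\ref{eq:Omega}).

For the second claim let $\Pi_j$ project atom $j$ orthogonally to $\varphi_0$, and let $\nabla_j=\partial_{x_j}+\tanh x_j$. The spectrum of $-\partial_x^2+1-2\sech^2x$ is $\{0\}\cup[1,\infty)$, so $\Pi_j\le\nabla_j^\dagger\nabla_j$. Also
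\begin{equation*}
\nabla_j\Psi_N=g_j\Psi_N,\qquad g_j=\tanh x_j-\frac1N\sum_i\sgn(x_j-x_i)-x_{\rm cm}.
\end{equation*}
Under $|\Psi_N|^2$ the $j$th atom from the left sits at
\begin{equation*}
y_j=x_{\rm cm}+\sum_{i<j}\frac{E_i}{2(N-i)}-\sum_{i=j}^{N-1}\frac{E_i}{2i},
\end{equation*}
where the $E_i$ are independent unit exponentials and $x_{\rm cm}$ is an independent Gaussian of variance $1/2N$. By symmetry it suffices to consider $j\le(N+1)/2$. Harmonic sums give $e^{2\langle y_j\rangle}=[1+O(1/j)]\,j/(N+1-j)$, hence $\tanh\langle y_j\rangle=(2j-1-N)/N+O(1/N)$. For large $N$, $\zeta=y_j-\langle y_j\rangle$ obeys $\langle\zeta^8\rangle\le Cj^{-4}$ and $\langle e^{16\zeta}\rangle\le C$. Since
\begin{equation*}
|\tanh y_j-\tanh\langle y_j\rangle|\le4e^{2\langle y_j\rangle}(1+e^{2\zeta})|\zeta|,
\end{equation*}
averaging over $j$ yields $\langle g_1^4\rangle\le C/N^2$, and also $\langle x_1^4\rangle\le C$. Now $g_1$ differs from a function $g$ independent of $x_2$ by at most $(1+|x_2|)/N$. Therefore
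\begin{equation*}
\|\Pi_1\Pi_2\Psi_N\|\le\|\Pi_2g_1\Psi_N\|\le\|gg_2\Psi_N\|+C/N\le C/N,
\end{equation*}
which bounds $\langle\cN(\cN-1)\rangle=N(N-1)\|\Pi_1\Pi_2\Psi_N\|^2$.

\medskip
Third, we need an operator that reads off the strings. Replace $q$ in $a(z;q)$ by $\sqrt c$ times the atomic field $\hat\psi$, and normal order. The result acts on a Bethe function with rapidities $k_j$ as multiplication by $\prod_j[1-c/(z-ik_j)]$~\cite{Sklyanin,Thacker,Gutkin}. For large $\re z$ this identity is analytic in $c$ and the $k_j$. It therefore holds for strings, $ik_j=ip+c(n+1-2j)/2$, where the product telescopes, and it continues to $\re z>0$. Thus $\cA(w)={:}a(w+c/2;\sqrt c\,\hat\psi){:}$ is diagonal in the string expansion, with eigenvalue
\begin{equation}
\prod_r\frac{w-w_r}{w+\bar w_r},\qquad w_r=\frac{cn_r}2+ip_r,\qquad\sum_r\re w_r=M^2.
\label{eq:Blaschke}
\end{equation}
In particular, all $\cA(w)$ and their adjoints commute.

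We expand $\cA$ in the manner of quantum $U$-statistics~\cite{GB}. Write $B=O_p$ if
\begin{equation*}
\|(\cN+1)^jB\Phi\|\le C_jN^{-p/2}\|(\cN+1)^{j+p/2}\Phi\|
\end{equation*}
for all $j\ge0$ and all $\Phi$. These orders add under multiplication. For $u\perp\varphi_0$ let $q_u=\sqrt2M(\sqrt{1-\|u\|^2}\,\varphi_0+u)$. Let $A_p(w)$ be the Taylor term of degree $p$ of $a(w;q_u)$, with $u$ replaced by $\hat u$ and normal ordered. Then $N^{-p/2}A_p=O_p$, and uniformly on compact subsets of $\re w>0$,
\begin{equation}
\cA(w)=a(w)+\frac{A_1(w)}{\sqrt N}+\frac{A_2(w)+\kappa(w)}N+O_3,\qquad
\kappa=M^2a'-\frac12\sum_mm(m-1)a_m.
\label{eq:expansion}
\end{equation}
Here $a_m$ is the $m$th term of Eq.~(\ref{eq:series}) at $q=M\sech x$. The same estimate holds for the adjoint. On the unphysical sectors $\cN>N$ we set $\cA=a$ and $\mu_N=0$, and there the estimate is immediate.

To prove Eq.~(\ref{eq:expansion}), insert $\hat\psi=\varphi_0\hat u_0+\hat u$ into the $m$th term of Eq.~(\ref{eq:series}). This gives $4^m$ monomials, each with a kernel of norm at most $(2M^2/\re w)^m/m!$ once every field is divided by $\sqrt N$. On the sector $\cN=n\le N$, each $\hat u/\sqrt N$ or its adjoint contributes at most $\sqrt{(n+m)/N}$, and at most one unless the monomial vanishes. Each condensate operator contributes $\sqrt{1-i/N}$ with $0\le i\le n+m$. Monomials with three or more excitation operators are therefore $O_3$. In those with one or two, replacing the condensate factors by one costs $O_3$. In the monomial with none, these factors multiply to
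\begin{equation*}
1-\frac{mn}N-\frac{m(m-1)}{2N}+O\big(m^2(n+m)^2/N^2\big).
\end{equation*}
The term $-mn/N$ is the quantized quadratic part of $(1-\|u\|^2)^m$, and the next term enters $\kappa$. All constants grow at most exponentially in $m$, so the factor $1/m!$ makes the sums converge. The shift of $w$ by $c/2=M^2/N$ supplies the remaining term of $\kappa$.

\medskip
Fourth, we extract the cloud. Fix $w$ with $\re w>0$ and $w\ne1,3,\dots,2M-1$, and put $f_w(k)=1/(w-ik)$. Choose a disc $\cD$ that contains all these points and whose closure lies in the open right half-plane. For analytic $h$ let $|h|_\cD$ be the $L^2(\cD)$ norm. If it is small, $a+h$ has simple zeros $w_1,\dots,w_M$ near $2M-1,\dots,3,1$, and we define
\begin{equation*}
F^{1}(h)=1-\frac1{M^2}\sum_{j=1}^M\re w_j,\qquad
F^{f_w}(h)=-\frac1{2M^2}\ln\Big[(a+h)(w)\prod_{j=1}^M\frac{w+\bar w_j}{w-w_j}\Big].
\end{equation*}
Both vanish at $h=0$ and have Taylor expansions $F^f_1(h)+F^f_2(h,h)+O(|h|_\cD^3)$. The first two terms involve finitely many values of $h$, $h'$ and their conjugates.

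Let $h$ be the eigenvalue (\ref{eq:Blaschke}) minus $a$. For small $|h|_\cD$, the sum rule in Eq.~(\ref{eq:Blaschke}) shows that $w_1,\dots,w_M$ belong to the $M$ longest strings and that $R_N/N=F^1(h)$. Each remaining factor has logarithm $-cn_rf_w(p_r)+O(c^3n_r^3)$, and $cR_N=O(|h|_\cD)$. Hence, for $f=1$ and $f=f_w$,
\begin{equation}
\big|\mu_N(f)/N-F^f_1(h)-F^f_2(h,h)\big|\le C|h|_\cD^3.
\label{eq:Taylor}
\end{equation}
Because $\mu_N(f)/N$ is bounded, enlarging $C$ makes this true for \textit{every} string configuration. It is therefore an inequality between commuting operators, with $h=\cA-a$.

The same functionals can be evaluated on the classical $h=a(\cdot\,;q_u)-a$. Equations~(\ref{eq:trace}) and (\ref{eq:d}) show that their term linear in $u$ vanishes and that their quadratic term is $\int f|\tilde d|^2dk$. This holds for Schwartz $u$, and by continuity for all $u\perp\varphi_0$. In particular $F^f_1(A_1)=0$, so that $F_1^f(\cA-a)=O_2$. Equation~(\ref{eq:expansion}) also gives $|\cA-a|_\cD^2=O_2$. Truncating Eq.~(\ref{eq:Taylor}) one order earlier, we find $\|R_N\Phi\|\le C\|(\cN+1)\Phi\|$. With Eq.~(\ref{eq:Omega}), the initial state thus has
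\begin{equation}
\langle R_N^2\rangle\le C,\qquad\langle|\cA-a|_\cD^2\rangle\le C/N.
\label{eq:tight}
\end{equation}
The second bound gives the mass fractions in (i).

Let $\hat d$ be Eq.~(\ref{eq:d}) with $u_0=0$ and $u_l$ replaced by $\hat u_l$. The quadratures with $l<2M$ that occur in $\hat d$ all commute. So $\hat d$ arises from $\sum_{l\ge2M}\chi_l\hat u_l$ by squeezing each mode and displacing by finitely many commuting variables. It is a canonical Bose field, and since $\sum_l(\omega_l-1)^2<\infty$ the transformation is unitary~\cite{Shale}. Let $\hat n(f)$ be the sum of $f(k)$ over the momenta of its quanta. This operator differs from the normal-ordered quantization of $\int f|\tilde d|^2dk$ by $\int f\sigma\,dk$, where $\sigma\in L^1$ is the momentum density of $\hat d$ in the Fock vacuum.

On a vector $\Phi$ with finitely many excitations, the right side of Eq.~(\ref{eq:Taylor}) has norm $O(N^{-3/2})$. Consequently
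\begin{equation}
\mu_N(f)\Phi\to\big[F^f_1(A_2+\kappa)+F^f_2(A_1,A_1)\big]\Phi=\big[\hat n(f)+\gamma(f)\big]\Phi
\label{eq:limit}
\end{equation}
for some number $\gamma(f)$, because both quadratic operators have the same classical symbol. Equation~(\ref{eq:limit}) extends to all real linear combinations $f$ of $1$, $\re f_w$ and $\im f_w$. Vectors with finitely many excitations are analytic for the quadratic operator $\hat n(f)$ and so form a core. Convergence on a core implies strong convergence of the unitary groups~\cite{RS}. For any norm-convergent sequence of states, the variables $\mu_N(f)$ therefore converge jointly in distribution to $\hat n(f)+\gamma(f)$.

\medskip
Fifth, we show that $\gamma=0$, using the fact that atoms come in whole numbers. Take states converging to a state annihilated by $\hat d$. Then $\mu_N(f)\to\gamma(f)$ in probability. Thus $\gamma(1)$ is a nonnegative integer, and by compactness
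\begin{equation}
\gamma(f_w)=\sum_{i=1}^{\gamma(1)}\frac1{w-ik_i}\qquad\text{for some }k_i\in\mathbb R\cup\{\infty\}.
\label{eq:atoms}
\end{equation}
This holds first for a countable dense set of $w$, and then by continuity for all $w$, since the vacuum expectation of Eq.~(\ref{eq:limit}) reads
\begin{equation}
\gamma(f_w)+\int\frac{\sigma(k)\,dk}{w-ik}=\varrho(w)-\frac1{2M^2}\Big[\frac{\kappa(w)}{a(w)}-\frac{\langle0|A_1(w)^2|0\rangle}{2a(w)^2}\Big].
\label{eq:gamma}
\end{equation}
Here $\varrho$ comes from the product over the $M$ zeros in $F^{f_w}$. It is rational, with poles only at $\pm(2j-1)$. Since $\ln[(w-w_j)/(w+\bar w_j)]=-2\re w_j/w+O(w^{-2})$, comparison with $F^1$ gives $w\varrho(w)\to\gamma(1)+\int\sigma\,dk$ as $w\to+\infty$. By Eq.~(\ref{eq:series}) the square bracket is $O(w^{-2})$. Hence $w\gamma(f_w)\to\gamma(1)$, and no $k_i$ is infinite.

The bracket also stays bounded as $w$ approaches the imaginary axis, where $|a|\to1$. For $\kappa$ this follows from $|a_m|\le(\pi M)^{2m}/(2m)!$. In Eq.~(\ref{eq:series}) each $q$ lies to the right of a $\bar q$, and each $\bar q$ to the left of a $q$. Uniformly in $\re w\ge0$, therefore,
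\begin{equation*}
\Big|\frac{\delta a}{\delta q(x)}\Big|\le C\int_{-\infty}^x\sech y\,dy,\qquad\Big|\frac{\delta a}{\delta\bar q(x)}\Big|\le C\int_x^\infty\sech y\,dy.
\end{equation*}
The product of these two derivatives is integrable. Up to the factor $2M^2$, $\langle0|A_1^2|0\rangle$ is its integral minus the product of their overlaps with $\varphi_0$, and so it is bounded. As $\sigma\in L^1$, Eq.~(\ref{eq:gamma}) now gives $\varepsilon\gamma(f_{\varepsilon+ik})\to0$ as $\varepsilon\downarrow0$, for every real $k$. So no $k_i$ is finite either. The sum in Eq.~(\ref{eq:atoms}) is empty and $\gamma=0$.

\medskip
The three claims now follow. Our test functions are uniformly dense in $C(\mathbb R\cup\{\infty\})$, and $R_N$ is tight by Eq.~(\ref{eq:tight}). Hence $\mu_N$ converges in distribution to the momenta of the $\hat d$ quanta in $\Omega$. For a given number of quanta these momenta have a probability density, so they are almost surely finite and distinct. Configurations without multiple points form an open set, whereas a string with $n_r\ge2$ is a multiple point of $\mu_N$. This completes (i).

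The state $\Omega$ is real and Gaussian. Integrating out $X_1$, which does not occur in $\hat d$, leaves independent $X_l$ of variance $1/(2\nu_l)$ for $l\ge2$. The other quadratures have $\langle Y_lY_{l'}\rangle=\frac12\nu_l\delta_{ll'}+\xi_l\xi_{l'}$. The last term describes the perturbation $u\propto ix\varphi_0$. This is a Galilean boost, which keeps $b=0$, so it drops out of $\hat d$. Equation~(\ref{eq:d}) then gives Eq.~(\ref{eq:K}), and hence (ii).

For one mode, the Weyl symbol of $(1-t)^{\hat n}$ is $(1-t/2)^{-1}\exp[-t(X^2+Y^2)/(2-t)]$. Its Gaussian average gives the determinants in Eq.~(\ref{eq:main}) for finitely many modes, and the trace-class property allows the limit of all modes. The mean converges by Eq.~(\ref{eq:tight}). This proves (iii).

We can now evaluate the fourfold quench. For $M=2$, Eq.~(\ref{eq:theta}) gives
\begin{equation*}
\theta_2=\frac{3-s^2}{10}\sech x,\qquad\theta_3=\frac{3(5s^3-11s)}{70}\sech x,\qquad\frac{\omega_l}{\nu_l}=\frac{L-12}{L-6},
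\end{equation*}
where we abbreviate $L=L_l$. The squeezed modes contribute the telescoping sum $\sum_{l\ge4}9/[(L-6)(L-12)]=591/4900$ to the mean. With $\|\theta_2\|^2=18/125$ and $\|\theta_3\|^2=138/1715$ we find
\begin{equation}
\lim_{N\to\infty}\langle R_N\rangle=\frac{591}{4900}+\frac{27}{200}+\frac{23}{392}=\frac{11}{35}.
\label{eq:mean}
\end{equation}
For $\eta=9$ the same evaluation gives $542/945$.

For $M=2$, each of $K_X$ and $K_Y$ is a diagonal operator plus a term of rank one. To obtain the overlaps of $\theta_2$ and $\theta_3$ with $\chi_l$, let $p$ be a polynomial of degree at most three with the parity of $l\ge4$. Four integrations by parts give
\begin{equation*}
\int_{-1}^1(1-s^2)^2p\,P_l''''\,ds=8\big[(L-6)p(1)-6p'(1)\big].
\end{equation*}
The squared norm of $\sech^5x\,P_l''''$ is $L(L-2)(L-6)(L-12)/(l+\frac12)$. Equation~(\ref{eq:main}) thus becomes
\begin{gather*}
\lim_{N\to\infty}\langle(1-t)^{R_N}\rangle=\Big[\Lambda_X\Lambda_Y\prod_{l\ge4}\frac{(L-6-3t)(L-12+3t)}{(L-6)(L-12)}\Big]^{-1/2},\\
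\Lambda_X=1+\frac{12t}5\sum_{l=4,6,\dots}\frac{(2l+1)L}{(L-2)(L-12)(L-6-3t)},\qquad
\Lambda_Y=1+\frac{108t}{35}\sum_{l=5,7,\dots}\frac{(2l+1)(L-2)}{L(L-6)(L-12+3t)}.
\end{gather*}
At $t=1$ the product is a ratio of gamma functions. By the reflection formula, the total probability of the two-string channels tends to
\begin{equation}
\frac{9\sqrt7\,\pi}{80\,|\cos(\pi\sqrt{37}/2)|}\,\frac1{\sqrt{\Lambda_X(1)\Lambda_Y(1)}}\approx\frac{0.9430}{\sqrt{1.3320\times1.1050}}\approx0.777.
\label{eq:P0}
\end{equation}
This is slightly below the values above $80\%$ found for $N\le23$~\cite{Yurovsky}, so the probability must eventually fall below $80\%$. The derivative at $t=1$ gives the limiting probability $0.153$ for two solitons and exactly one free atom.

The emitted field is not thermal. For $M\ge2$ we have $\omega_l<\nu_l$, so $K_X$ has infinitely many negative eigenvalues: the corresponding quadratures are squeezed below the vacuum level.

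Two extensions need no new estimates. The Hartree product $\varphi_0^{\otimes N}$ is the Fock vacuum, so for this initial state one sets $\nu_l=1$ and includes $l=1$ in $K_Y$. Equation~(\ref{eq:mean}) is then replaced by $143/420$. For a detuned quench, $\sqrt\eta=M+\Delta/\sqrt N$, one replaces $M^2$ by $\eta$ in $c$, $q_u$ and $F^f$, and treats $\Delta/\sqrt N$ as one more first-order variable in the Taylor expansions. It is a number and produces no ordering terms. It enters Eq.~(\ref{eq:d}) as $u_0$, displacing $\hat d$ by $(\Delta/M)\varphi_0$. Statement (i) is unchanged, and the mean number of emitted atoms increases by $\Delta^2/M^2$.

To conclude, we have derived the complete large-$N$ statistics of the atoms emitted when a quantum bright soliton is quenched into a breather. The GPE prediction of no radiation fails with a probability that stays finite in the mean-field limit, about $22\%$ for $\eta=4$. Yet the mean loss is less than one atom out of arbitrarily many, compared with the $24\%$ of all atoms conjectured in Ref.~\cite{WeissCarr}. We have not obtained a rate of convergence in $N$, and our theorem concerns the integrable LLM. It does not exclude the thermalization envisaged in Ref.~\cite{WeissCarr} when a lattice or a trap breaks integrability. It does show that a macroscopic cloud after a fourfold quench of a ground-state soliton must come from such departures from the LLM.

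\end{document}
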